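\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\rd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title[Curvature and metric on complete manifolds]{A converse of the theorema egregium for complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian metric assigns a sectional curvature to every tangent plane and a Ricci curvature to every tangent line. We prove that the sectional curvature of a complete three-manifold determines the metric at all points where it depends on the plane; Yau's theorem on closed manifolds is a special case. In every dimension \(n\geqslant3\), two complete, nowhere Einstein metrics with the same Ricci curvature coincide, unless the manifold is a topological sphere, or is \(\mathbb R^n\) and has finite volume. An example on \(S^8\) shows that spheres are a true exception.
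\end{abstract}

\maketitle

\section{Introduction and some history of the question}

Ravindra Kulkarni \cite{K1} looked for a converse of the \emph{theorema egregium} of Gauss: is a diffeomorphism that preserves the sectional curvature of every tangent plane an isometry? Some assumption is needed, since all diffeomorphisms of a space of constant curvature have this property. Kulkarni assumed that the points at which the curvature depends on the plane are dense, and obtained a positive answer in dimensions \(n\geqslant4\). An algebraic argument shows that the map is conformal, and the Bianchi identity then controls the conformal factor. In \cite{K2} he carried the question over to other parts of the curvature tensor. For the Ricci part the first step survives, but the second leads to an isometry only under further hypotheses. In three dimensions the two questions are the same.

The three-dimensional case was taken up by Shing-Tung Yau \cite{Yau}. He found counterexamples on open manifolds and proved that there are none on closed ones. The subject was pursued by Toshio Nasu \cite{Nasu} and by Bernhard Ruh \cite{Ruh}, who also treated indefinite metrics; see \cite{BB} for a related problem. As far as we know, two questions have remained open. Does completeness, with no further condition, suffice in three dimensions? Does the Ricci curvature determine the metric in higher dimensions, at least on closed manifolds?

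We answer both. Theorem 1 gives a positive answer to the first question, even if only one of the two metrics is complete. Theorem 2 gives a positive answer to the second on all closed manifolds other than topological spheres, and covers complete manifolds as well. Theorem 3 shows that the answer is negative on \(S^8\). All three results come from one equation, which is linear in a suitable function of the conformal factor. The papers \cite{K1,K2,Yau,Nasu,Ruh} are described here without their full texts at hand. Our proofs do not depend on them, and no novelty is claimed for the local formulae in three dimensions.

\section{Definitions and the rigidity theorems}

Throughout, \(M\) is a connected manifold without boundary, of dimension \(n\geqslant3\), and metrics are positive definite and of class \(C^\infty\). Symmetric tensors are identified with endomorphisms when the metric is clear. The Schouten tensor \(P\) of \(g\) is defined by
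\[
\Ric=(n-2)P+(\tr P)\,g,
\]
and \(P^\circ\) is its trace-free part. A zero of \(P^\circ\) is an \emph{Einstein point}. For \(n=3\) these are the points at which the sectional curvature does not depend on the plane. A metric is \emph{nowhere Einstein} if the set of its Einstein points has empty interior.

\vspace{1ex}

\noindent{\bf Definition.} {\em Two metrics \(g_+\) and \(g_-\) on \(M\) have the \emph{same Ricci curvature} if
\[
\frac{\Ric_+(v,v)}{g_+(v,v)}=\frac{\Ric_-(v,v)}{g_-(v,v)}\quad\text{for every tangent vector }v\neq0.
\]
They have the \emph{same sectional curvature} if \(K_+(\sigma)=K_-(\sigma)\) for every tangent plane \(\sigma\).}

\vspace{1ex}

Questions about diffeomorphisms are reduced to this setting by pulling one metric back. Suppose that \(g_\pm\) have the same Ricci curvature, or that \(n=3\) and they have the same sectional curvature. They then have the same Einstein points; let \(\Omega\) be the open set of the remaining points.

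Following Kulkarni, one first shows that the metrics are conformal on \(\Omega\). In the Ricci case, the irreducible polynomial \(g_+(v,v)\) divides \(\Ric_+(v,v)\,g_-(v,v)\). At a point of \(\Omega\) it does not divide the first factor, so it divides the second. In the sectional case all bivectors are decomposable, and the same argument shows that \(g_\pm\) induce proportional forms on bivectors. The three eigenvalues of \(g_-\) with respect to \(g_+\) thus have equal pairwise products, and are equal. Summing sectional curvatures over an orthogonal frame, one sees that the Ricci curvatures agree on \(\Omega\) in this case too.

Two conformal metrics can be written, in a unique way, as
\begin{equation}\label{e:pm}
g_\pm=(1\pm z)^{-2}g,\qquad |z|<1.
\end{equation}
Indeed, if \(g_-=u^2g_+\) with \(u>0\), then \(z=(u-1)/(u+1)\). Objects without a subscript refer from now on to \(g\). The conformal transformation law of the Schouten tensor reads
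\[
(1\pm z)^2P_\pm=(1\pm z)^2P\pm(1\pm z)\nabla^2z-\tfrac12|\rd z|^2g .
\]
The metrics \eqref{e:pm} have the same Ricci curvature exactly when their Schouten endomorphisms agree, that is, when the two left sides are equal. This is equivalent to
\begin{equation}\label{e:main}
\nabla^2z+2zP=0 .
\end{equation}
If \eqref{e:main} holds, both sides are equal to \((1-z^2)P-\frac12|\rd z|^2g\), whence
\begin{equation}\label{e:norm}
|P_\pm^\circ|_{g_\pm}=(1-z^2)\,|P^\circ| .
\end{equation}

Put \(\kappa=\frac2n\tr P\). The trace of \eqref{e:main} is \(\Delta z=-n\kappa z\). Since \(\dv\nabla^2z=\rd\Delta z+\Ric(\nabla z,\cdot)\) and \(\dv P=\rd\tr P\), the divergence of \eqref{e:main} reduces to \(nP(\nabla z)=(\tr P)\nabla z\). Therefore
\begin{equation}\label{e:eig}
P^\circ(\nabla z)=0,\qquad \nabla^2z(\nabla z)=-\kappa z\nabla z,\qquad \Delta z=-n\kappa z .
\end{equation}

On the set where \(\rd z\neq0\), let \(w=|\rd z|\) and \(\nu=\nabla z/w\). By \eqref{e:eig}, \(w\,\rd w=-\kappa z\,\rd z\). Hence \(w\) is locally a function of \(z\), the unit form \(\rd z/w\) is closed, and the integral curves of \(\nu\) are geodesics. We call them \emph{gradient lines}, and use a prime for the covariant derivative along \(\nu\). Let \(A=\nabla\nu\) be the shape operator of the level hypersurfaces of \(z\), and let \(h=w'/w\). From \eqref{e:main} and \eqref{e:eig},
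\begin{equation}\label{e:A}
\begin{gathered}
z'=w,\qquad w'=-\kappa z,\qquad \Ric(\nu)=(n-1)\kappa\,\nu,\\
A=-\frac{2z}{w}P=h-\frac{2z}{w}P^\circ\quad\text{on }\nu^\perp,\qquad \tr A=(n-1)h .
\end{gathered}
\end{equation}
For any family of parallel hypersurfaces \(\Sigma\), the Riccati, Codazzi and Gauss equations give
\begin{equation}\label{e:RCG}
\begin{gathered}
\Ric(\nu,\nu)=-\tr A'-\tr A^2,\qquad \Ric(\nu,\cdot)|_\Sigma=\dv_\Sigma A-\rd_\Sigma\tr A,\\
\Ric|_\Sigma=\Ric^\Sigma-A'-(\tr A)A .
\end{gathered}
\end{equation}
By \eqref{e:A}, the first of these is \((n-1)(w''/w+\kappa)=-4z^2|P^\circ|^2/w^2\), and \(w''=-\kappa'z-\kappa w\). Where \(z\neq0\), regard \(W=w^2\) as a function of \(s=z^2\). The result is then
\begin{equation}\label{e:W}
W_s=-\kappa,\qquad W\,W_{ss}=-\frac{2}{n-1}\,|P^\circ|^2 .
\end{equation}
Thus \(W\) \emph{is a concave function of} \(s\), and \(|P^\circ|\) is locally a function of \(z\).

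For \(n=3\) this equation can be integrated. Let \(U\subset\Omega\) be the open set on which \(z>0\) and \(\rd z\neq0\). The level surfaces in \(U\) have principal curvatures \(h\pm k\), where \(k^2=2s|P^\circ|^2/W>0\), and both \(h\) and \(k\) are locally constant on each surface. By \eqref{e:A} and \eqref{e:RCG}, \(\dv_\Sigma A=0\). In an orthonormal principal frame the components of \(\dv_\Sigma A\) are, up to sign, \(2k\) times those of the connection form. The level surfaces are therefore flat. Their tangent planes have sectional curvature \(\tr P-P(\nu,\nu)=\kappa\), so the Gauss equation gives \(k^2=\kappa+h^2\), or
\[
2s|P^\circ|^2=sW_s^2-WW_s .
\]
Together with \eqref{e:W}, this says that \(W_s\sqrt{W/s}\) does not depend on \(s\). Along every gradient line in \(U\) there are thus constants \(a\) and \(b\) such that
\begin{equation}\label{e:three}
w^3=a+bz^3,\qquad |P^\circ|^2=-\frac{ab}{2zw^2},\qquad ab<0 .
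\end{equation}

\vspace{1ex}

\noindent{\bf Theorem 1.} {\em Let two metrics on a three-dimensional manifold have the same sectional curvature, or the same Ricci curvature. If one of them is complete, then they coincide at every point that is not an Einstein point. In particular, they are equal if they are nowhere Einstein.}

\vspace{1ex}

\noindent{\it Proof.} Suppose that \(p\in U\). Follow the gradient line from \(p\) in the direction of decreasing \(z\), for as long as it exists in \(U\). Its \(g\)-length is the integral of \((a+bz^3)^{-1/3}\) over a subinterval of \((0,z(p))\). This is finite, since the cubic has no multiple zero. Along the curve \(0<z\leqslant z(p)<1\), so its length is finite for both \(g_+\) and \(g_-\). By completeness it converges to a point \(p_1\in M\).

The function \(|P_+^\circ|^2_{g_+}\) is continuous on \(M\). By \eqref{e:norm} and \eqref{e:three}, on our curve it is equal to \(|ab|(1-z^2)^2/(2zw^2)\). As \(zw^2\) is bounded, this has a positive lower bound, so \(p_1\in\Omega\). As it has a finite limit, neither \(z\) nor \(w\) vanishes at \(p_1\). Hence \(p_1\in U\) and the curve can be continued in \(U\), a contradiction.

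Thus \(U\) is empty. Exchanging the two metrics changes the sign of \(z\), so \(z\,\rd z=0\) on all of \(\Omega\), and \(z\) is locally constant there. Now \eqref{e:main} gives \(zP=0\), and therefore \(z=0\) on \(\Omega\). {\hfill\(\Box\)}

\vspace{1ex}

In higher dimensions the concavity of \(W\) takes the place of \eqref{e:three}. The passage from gradient lines to topology in the next proof follows the pattern of the theorems of Obata \cite{Obata} and Tashiro \cite{Tashiro} on functions whose Hessian is a multiple of the metric.

\vspace{1ex}

\noindent{\bf Theorem 2.} {\em Let \(g_+\neq g_-\) be complete, nowhere Einstein metrics on \(M\) with the same Ricci curvature. Then either \(M\) is homeomorphic to \(S^n\), or \(M\) is diffeomorphic to \(\mathbb R^n\) and both metrics have finite volume. If \(n=4\), then, in addition, the two volumes are different.}

\vspace{1ex}

\noindent{\it Proof.} Since \(\Omega\) is dense, \eqref{e:pm} and \eqref{e:main} hold on all of \(M\), with \(z\not\equiv0\). Along a geodesic, \eqref{e:main} is a linear homogeneous equation of second order for \(z\). The common zeros of \(z\) and \(\rd z\) thus form an open and closed set, which must be empty. Moreover \(z\) is not constant, for otherwise \(P=0\).

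Consider one end of a maximal gradient line. The function \(z\) is monotone on the line and has a limit \(z_*\in[-1,1]\) at this end. Near the end, at least one of the metrics \(g_\pm\) is bounded by a constant multiple of \(g\). If the end has finite \(g\)-length, the line therefore converges to a point \(p\). This point is critical by maximality, and so \(z_*\neq0\).

Conversely, let \(z_*\neq0\). Being positive and concave, \(W\) satisfies \(W\geqslant c|s-z_*^2|\) near the end, for some \(c>0\). The length \(\int|\rd z|/\sqrt W\) is then finite, and the line converges to a critical point \(p\). Since \(W\to0\) and \(W_s\to-\kappa(p)\), the same inequality gives \(\kappa(p)\neq0\). Let \(H\) be the Hessian of \(z\) at \(p\), and put \(\lambda=-\kappa(p)z(p)\neq0\). Differentiating the second equation in \eqref{e:eig} at \(p\) gives \(H^2=\lambda H\), and the third gives \(\tr H=n\lambda\). Hence \(H=\lambda g\), and \(p\) is a nondegenerate extremum of \(z\).

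The limits of \(z\) at the two ends of a line are different, so such a point \(p\) exists. Exchanging the metrics if necessary, assume that it is a minimum. By the Morse lemma the levels near \(p\) are connected, so \(w\) is a function of \(z\) there. The gradient lines that reach a given nearby level are thus geodesics from \(p\) of the same small length. It follows that small geodesic spheres about \(p\) are levels of \(z\), and that all geodesics issuing from \(p\) are initially gradient lines.

Let \(r\) be arc length from \(p\), and let \(R\leqslant\infty\) be the largest number such that all these geodesics are defined, and are gradient lines, for \(0<r<R\). The flow of \(\nu\) preserves the closed form \(\rd z/w\), so it carries a small level sphere into levels of \(z\). Hence \(z\) and \(w=z'\) depend only on \(r\). Since the flow is transverse to the levels and \(z\) increases strictly with \(r\), the map \(\exp_p\) is a diffeomorphism of the ball of radius \(R\) onto an open set \(N\subset M\). By \eqref{e:A}, the volume of the sphere of radius \(r\) is a constant multiple of \(w^{n-1}\). As \(w/r\to\lambda\) for \(r\to0\), this volume is
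\begin{equation}\label{e:vol}
(w/\lambda)^{n-1}\operatorname{vol}S^{n-1}.
\end{equation}

If \(R=\infty\), then \(N=M\) by the Hopf--Rinow theorem, and \(M\) is diffeomorphic to \(\mathbb R^n\). The gradient lines have infinite length, so \(z\) increases from \(z(p)\) to the limit \(0\). The concave function \(W\) is bounded on \((0,z(p)^2)\), and thus \(\int w^{n-1}\rd r=\int w^{n-2}\rd z\) is finite. The metrics \(g_\pm\) are uniformly equivalent to \(g\), so both have finite volume.

If \(R<\infty\), all the geodesics converge as \(r\to R\), by the completeness argument used above. Thus \(\exp_p\) is defined on the closed ball. The function \(w\) has the same value at all the endpoints. This value is zero, since otherwise \(R\) could be increased. The endpoints are therefore nondegenerate critical points; they form a connected set, and so reduce to one point \(p_1\). The set \(N\cup\{p_1\}\) is compact, so \(N\) is open and closed in the connected manifold \(M\setminus\{p_1\}\). Hence \(M\) is the one-point compactification of a ball, and is homeomorphic to \(S^n\).

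Finally, let \(n=4\). It suffices to show that \(z\) has no zero, for then one metric is everywhere larger than the other. Suppose the contrary. Then \(z(p)<0\), and \(\Sigma=\{z=0\}\) is one of the spheres about \(p\). On \(\Sigma\) one has \(A=0\) and \(A'=-2P\) by \eqref{e:A}, while \(\Ric=2P+2\kappa g\). The last equation in \eqref{e:RCG} gives \(\Ric^\Sigma=2\kappa g|_\Sigma\). The three-sphere \(\Sigma\) thus has constant curvature \(\kappa_0=\kappa|_\Sigma\), which is necessarily positive. Comparing its volume with \eqref{e:vol}, one finds
\[
\kappa_0\,W|_\Sigma=\lambda^2=\kappa(p)^2z(p)^2 .
\]
On the ball \(\{z<0\}\), equations \eqref{e:W} show that \(\kappa\) is a nondecreasing function of \(s\). Consequently
\[
0<\kappa_0\leqslant\kappa(p),\qquad W|_\Sigma=\int_0^{z(p)^2}\kappa\,\rd s\leqslant\kappa(p)z(p)^2 .
\]
This forces \(\kappa_0=\kappa(p)\). Then \(\kappa\) is constant on the ball, and \(P^\circ=0\) there by \eqref{e:W}. In view of \eqref{e:norm}, this contradicts the assumption that the metrics are nowhere Einstein. {\hfill\(\Box\)}

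\section{An example on the sphere}

We now solve \eqref{e:main} on an eight-dimensional ball, with \(z=0\) on the boundary, in such a way that the double of the ball is smooth. Let \(\gamma^{\rm v}\) and \(\gamma^{\rm h}\) be the vertical and horizontal parts of the metric of the unit sphere \(S^7\subset\mathbb H^2\), with respect to the Hopf fibration \(S^7\to S^4\). The metrics
\[
\gamma_x=e^{8x}\gamma^{\rm v}+e^{-6x}\gamma^{\rm h},\qquad x\in\mathbb R,
\]
are invariant under \(\mathrm{Sp}(2)\mathrm{Sp}(1)\). Their Ricci eigenvalues are \(2e^{-8x}+4e^{20x}\) on vertical vectors and \(12e^{6x}-6e^{20x}\) on horizontal ones; see \cite[Ch.~9]{Besse}. Let \(B\) be the trace-free endomorphism equal to \(4\) on vertical and to \(-3\) on horizontal vectors, so that \(\tr B^2=84\). The Ricci endomorphism of \(\gamma_x\) is then
\[
6V-\tfrac14V_xB,\qquad\text{where}\quad V(x)=\tfrac17\bigl(e^{-8x}+8e^{6x}-2e^{20x}\bigr).
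\]
In terms of \(q=e^{14x}\),
\[
7e^{8x}V_x=8(1-q)(5q-1),\qquad 7e^{8x}(V_{xx}-32V)=32(1+q-23q^2).
\]
On \((-\infty,0]\) the function \(V\) decreases from \(+\infty\) to a positive minimum at the point \(x_J\) where \(q=1/5\), and then increases to \(V(0)=1\). (The minimum corresponds to Jensen's Einstein metric.) The polynomial \(1+q-23q^2\) is positive at \(1/5\) and negative at \(1\). Hence there is a number \(x_*\) such that
\begin{equation}\label{e:star}
x_J<x_*<0,\qquad V_{xx}(x_*)=32V(x_*).
\end{equation}

Given \(\varepsilon>0\) and functions \(F>0\) and \(x\) of a variable \(\xi\in(0,1/\varepsilon)\), put
\begin{equation}\label{e:ans}
s=1-\varepsilon\xi,\qquad z=\sqrt s,\qquad g=\frac{\rd\xi^2}{4sF}+F\gamma_x .
\end{equation}
Let a dot denote \(\rd/\rd\xi\). With respect to the unit normal \(2\sqrt{sF}\,\partial_\xi\), the levels have shape operator \(\sqrt{s/F}\,\dot F+2\sqrt{sF}\,\dot xB\), and the derivative of \(z\) is \(-\varepsilon\sqrt F\). Extend \(B\) by zero on the normal. Then \(\nabla^2z=-\varepsilon z(\dot F+2F\dot xB)\), and \eqref{e:main} is equivalent to
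\[
\Ric=7\varepsilon\dot F+6\varepsilon F\dot xB .
\]
The mixed components of \(\Ric\) vanish, because \(S^7\) has no nonzero invariant 1-form. By \eqref{e:RCG}, the normal and tangential components are
\begin{gather*}
7\varepsilon\dot F-14s(\ddot F+24\dot x^2F),\\
\frac{6V-6s\dot F^2}{F}-2s\ddot F+\varepsilon\dot F-\Bigl(\frac{V_x}{4F}+4sF\ddot x+16s\dot F\dot x-2\varepsilon F\dot x\Bigr)B .
\end{gather*}
Equation \eqref{e:main} therefore amounts to the system
\begin{equation}\label{e:ode}
\ddot F=-24\dot x^2F,\qquad s\Bigl(\ddot x+4\frac{\dot F}{F}\dot x\Bigr)+\varepsilon\dot x=-\frac{V_x}{16F^2},
\end{equation}
together with the constraint
\begin{equation}\label{e:con}
E=\dot F(s\dot F+\varepsilon F),\qquad\text{where}\quad E=V(x)+8sF^2\dot x^2 .
\end{equation}
For a solution of \eqref{e:ode}, the two sides of the constraint have the same derivative,
\begin{equation}\label{e:E}
\dot E=-24F\dot x^2(2s\dot F+\varepsilon F).
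\end{equation}
These equations make sense for \(\varepsilon=0\) as well.

\vspace{1ex}

\noindent{\bf Theorem 3.} {\em The standard sphere \(S^8\) carries two distinct, smooth, nowhere Einstein metrics with the same Ricci curvature. One is the pull-back of the other by a reflection, which thus preserves the Ricci curvature without being an isometry.}

\vspace{1ex}

\noindent{\it Proof.} (i) \emph{The centre.} For \(0\leqslant\varepsilon\leqslant1\) we look for a solution of the form
\[
x=\xi(\varepsilon-1+X),\qquad F=\xi+\xi^2Y,\qquad X(0)=Y(0)=0 .
\]
Let \(D=\xi\,\rd/\rd\xi\). Since \(V_x=-64x+O(x^2)\), the system \eqref{e:ode} becomes
\[
D(D+5)X=\xi\Phi_1,\qquad (D+1)(D+2)Y=\xi\Phi_2,
\]
where \(\Phi_1\) and \(\Phi_2\) are analytic in \(\varepsilon\) and in \((\xi,X,DX,Y,DY)\) near \(0\). Consider the bounded holomorphic functions on the disc \(|\xi|<\delta\) that vanish at \(0\). For \(j\geqslant0\), the operator \(D+j\) has on this space the inverse \(\varphi\mapsto\int_0^1t^{j-1}\varphi(t\xi)\,\rd t\), of norm at most \(1\) by the Schwarz lemma. The system is thus a fixed point equation for \((X,DX,Y,DY)\). Owing to the factor \(\xi\), for small \(\delta\) it is given by a contraction of a ball, uniformly in \(\varepsilon\). This yields an analytic solution near \(\xi=0\), depending continuously on \(\varepsilon\). The constraint \eqref{e:con} holds at \(\xi=0\), and hence everywhere. For \(\varepsilon=1\) the solution is \(x=0\), \(F=\xi\), and describes a round hemisphere.

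Let \(\rho\) be the Euclidean radius in \(\mathbb R^8\) and set \(\xi=\rho^2\). Then
\[
g=\alpha\,\rd\rho^2+\rho^2(\beta_1\gamma^{\rm v}+\beta_2\gamma^{\rm h})
=\beta_2\,g_{\rm Eucl}+(\alpha-\beta_2)\,\rd\rho^2+(\beta_1-\beta_2)\rho^2\gamma^{\rm v},
\]
where \(\alpha,\beta_1,\beta_2\) are analytic in \(\rho^2\) and equal to \(1\) at the origin. The tensors \(\rho^2\rd\rho^2\) and \(\rho^4\gamma^{\rm v}\) have polynomial components. Hence \(g\) and \(z\) are smooth at the origin.

(ii) \emph{Continuation.} Let \(\varepsilon<1\), so that \(\dot x(0)<0\). As long as \(s\) and \(\dot F\) are positive, \eqref{e:E} shows that \(E\) does not increase, and that \(V(x)\leqslant E<1\) for \(\xi>0\). Therefore \(x\) stays negative and bounded. Since \(F\) is concave, \(\dot F\leqslant1\) and \(F\leqslant\xi\), whence \(s\dot F+\varepsilon F\leqslant1\). Now \eqref{e:con} gives
\begin{equation}\label{e:bd}
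V(x_J)\leqslant\dot F\leqslant1,\qquad 8sF^2\dot x^2\leqslant1 .
\end{equation}
The solution thus exists for as long as \(s>0\). By \eqref{e:bd}, \(\rd x/\rd z\) is bounded near \(z=0\), locally uniformly in \(\varepsilon\in(0,1]\). Hence \(x\) has a limit \(\ell(\varepsilon)\leqslant0\) as \(s\to0\), the function \(\ell\) is continuous on \((0,1]\), and \(\ell(1)=0\).

(iii) \emph{Choice of \(\varepsilon\).} For \(\varepsilon=0\) the solution exists for all \(\xi>0\), and the variable \(\tau=\int\rd\xi/F\) tends to infinity with \(\xi\). Equations \eqref{e:ode}--\eqref{e:E} take the autonomous form
\[
x_{\tau\tau}+3\sqrt E\,x_\tau=-\tfrac1{16}V_x,\qquad E=V+8x_\tau^2,\qquad E_\tau=-48\sqrt E\,x_\tau^2 .
\]
The trajectory is bounded, and on its forward limit set \(E\) is a constant in \([V(x_J),1)\). On that invariant set \(x_\tau=0\), hence \(V_x=0\), hence \(x=x_J\). So \(E\) tends to \(V(x_J)\), and \(E<V(x_*)\) at some finite \(\xi\).

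By continuous dependence, the same inequality holds at this \(\xi\) for small \(\varepsilon>0\). Since \(E\) does not increase, \(V(\ell(\varepsilon))<V(x_*)\). As \(V\) increases on \([x_*,0]\), it follows that \(\ell(\varepsilon)<x_*\). By the intermediate value theorem, \(\ell(\varepsilon)=x_*\) for some \(\varepsilon\in(0,1)\), which we now fix.

(iv) \emph{The equator.} Regard \(x\) and \(F\) as functions of \(s\in(0,\frac12]\). There \(x\), \(F\), \(1/F\) and \(F_s\) are bounded. With \(Q=16\varepsilon^2F^4x_s\) and \(G=F^2V_x(x)\), the system \eqref{e:ode} reads
\begin{equation}\label{e:Q}
F_{ss}=-24x_s^2F,\qquad sQ_s-Q=-G .
\end{equation}
Thus, for a constant \(C\),
\[
Q(s)=s\Bigl(C+\int_s^{1/2}G(t)\,t^{-2}\,\rd t\Bigr).
\]
Since \(G\) is bounded, so are \(Q\), \(x_s\) and \(F_{ss}\). Then \(G\) is Lipschitz, and the same formula gives \(Q=G(0)+O(s|\log s|)\). It follows that \(x_s\), \(F_s\) and \(G_s\) have limits at \(0\), and that \(G_s=G_s(0)+O(s|\log s|)\). At \(s=0\), the equality \(Q=G\) and the constraint \eqref{e:con} give
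\[
x_s=\frac{V_x}{16\varepsilon^2F^2},\qquad FF_s=-\frac{V}{\varepsilon^2}.
\]
Therefore, by \eqref{e:star},
\[
G_s(0)=\bigl(2FF_sV_x+F^2V_{xx}x_s\bigr)\big|_{s=0}=\frac{V_x\,(V_{xx}-32V)}{16\varepsilon^2}\Big|_{x=x_*}=0 .
\]
Differentiation of \eqref{e:Q} gives \(Q_{ss}=-G_s/s\), which is now integrable. So \(Q\) is of class \(C^1\), and \(x\) and \(F\) are of class \(C^2\), on \([0,\frac12]\). If \(x,F\in C^j\) for some \(j\geqslant2\), then \(G_s/s\in C^{j-2}\), whence \(Q\in C^j\) and \(x,F\in C^{j+1}\). By induction, \(x\) and \(F\) are smooth functions of \(s\) up to \(s=0\).

(v) \emph{Doubling.} Near the boundary of the ball, \(g=\rd z^2/(\varepsilon^2F)+F\gamma_x\), with \(F>0\) and \(x\) smooth functions of \(z^2\). Allowing negative values of \(z\), one obtains a smooth metric \(g\) on the double of the ball, which is \(S^8\), and a smooth solution \(z\) of \eqref{e:main} with \(|z|\leqslant1\). The function \(z/2\) is also a solution. Hence the distinct metrics
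\[
g_\pm=(1\pm z/2)^{-2}g
\]
have the same Ricci curvature, and the reflection \(z\mapsto-z\) exchanges them. On the open ball \(P^\circ=\varepsilon F\dot xB\). The function \(\dot x\) is analytic on \([0,1/\varepsilon)\) and \(\dot x(0)\neq0\), so its zeros are isolated. By \eqref{e:norm} and the symmetry, \(g_\pm\) are nowhere Einstein. {\hfill\(\Box\)}

\section{Concluding remarks}

Neither restriction in Theorem 1 can be removed. Yau's examples show that completeness is needed, and spaces of constant curvature show that the metrics need not agree at Einstein points. The last assertion of Theorem 2 implies that a diffeomorphism of a complete, nowhere Einstein four-manifold onto itself is an isometry whenever it preserves the Ricci curvature. By Theorem 3 this fails in dimension eight. We have not determined all the dimensions in which spheres are exceptional, and we do not know whether the case of \(\mathbb R^n\) in Theorem 2 occurs.

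Two ideas in the construction of the example come from the theory of Einstein metrics. The limit \(\varepsilon=0\) is a Ricci-flat metric asymptotic to the cone over Jensen's sphere; Ricci-flat metrics with these orbits were studied by Hanci Chi \cite{Chi}, and the use of such a limit in a shooting argument goes back to Christoph B\"ohm \cite{Bohm}. Condition \eqref{e:star} removes a logarithmic term at the equator, much as the vanishing of the obstruction tensor does in the expansions of Fefferman and Graham \cite{FG}.

The Ricci curvature of a direction should not be confused with the covariant Ricci tensor, which is unchanged when the metric is multiplied by a constant. Whether that tensor determines the metric is a different problem. It is treated by DeTurck and Koiso \cite{DK} and, within a conformal class, by K\"uhnel and Rademacher \cite{KR} and Lafuente-L\'opez \cite{LL}.

\end{document}
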